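# A short proof of the Avila–Crovisier–Wilkinson dichotomy by shears with random phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila, Crovisier and Wilkinson proved that a $C^1$-generic volume-preserving diffeomorphism either has all Lyapunov exponents zero almost everywhere, or is ergodic and nonuniformly Anosov. We give a short proof in every dimension, starting from the same two earlier theorems as they do. The perturbation consists of one oscillating shear in each of finitely many small cells, with independent random phases. It needs no Rokhlin towers, no multiscale construction and no law of large numbers.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge 2$, with normalized volume $m$. Let $\mathcal D$ be the Baire space of $C^1$ diffeomorphisms preserving $m$. A property is *generic* if it holds on a dense $G_\delta$ subset of $\mathcal D$. The Lyapunov exponents $\lambda_1(x)\ge\dots\ge\lambda_d(x)$ of $f\in\mathcal D$ are defined almost everywhere and have sum zero.

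**Theorem** (Avila–Crovisier–Wilkinson [ACW, Theorem B]). *A generic $f\in\mathcal D$ satisfies one of the following.*

**(a)** *For almost every $x$ and all nonzero $v\in T_xM$, $\lim_{n\to\pm\infty}\frac1n\log\|Df^n(x)v\|=0$.*

**(b)** *$f$ is ergodic and nonuniformly Anosov: there are a dominated splitting $TM=E^+\oplus E^-$ and $\chi>0$ such that, for almost every $x$ and all $n\ge n_0(x)$,*
$$\|Df^{-n}|E^+(x)\|\le e^{-\chi n},\qquad \|Df^{n}|E^-(x)\|\le e^{-\chi n}.$$

In case (a) the metric entropy is zero, by Ruelle's inequality. So a generic $f$ with positive metric entropy is ergodic, which is [ACW, Theorem A].

### Previous results

The theorem is due to Mañé and Bochi for $d=2$ [B1], and to J. Rodriguez Hertz for $d=3$ [RH]. The general case was conjectured in [AB] and proved in [ACW], starting from the two theorems below. Let $\mathrm{Nuh}(f)$ be the set of points at which all exponents are nonzero.

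**Theorem BV** (Bochi–Viana [BV]). *For generic $f$ and almost every $x$, the Oseledets splitting along the orbit of $x$ is either trivial or dominated.*

**Theorem AB** (Avila–Bochi [AB, Theorem A]). *For generic $f$, either $m(\mathrm{Nuh}(f))=0$, or $f|\mathrm{Nuh}(f)$ is ergodic and almost every point of $\mathrm{Nuh}(f)$ has a dense orbit in $M$.*

These theorems allow a set of positive volume on which zero and nonzero exponents coexist. Excluding such a set is the work done in [ACW], and it is what we reprove. We know of no other proof for $d>3$. The later symplectic analogue [ACW2] rests on partial hyperbolicity and accessibility, and has a different conclusion.

### What is new

We use Theorems BV and AB and textbook facts, but no result of [ACW]. We keep the strategy of [ACW]: lower the center Jacobian by a perturbation that is far smaller in $C^0$ than in $C^1$, then use semicontinuity and a sign condition. Each of the three main parts of that proof is replaced by a simpler argument.

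1. **Independence.** In [ACW], following Bochi [B2], the random variable is the initial point. Approximate independence is obtained by an induction over Vitali coverings at ever finer scales, along the columns of a Rokhlin tower. Here the point is fixed and the *diffeomorphism* is random. An orbit segment that visits distinct cells sees exactly independent shears. There is one frequency and no tower.

2. **Linear algebra.** In [ACW] the perturbation is a twist in a ball. It produces error terms, which are controlled by waiting many iterates between perturbations. We use rank-one shears. Their exterior powers are affine in the amplitude, so the relevant volume factor is exactly a martingale and no waiting is needed. An elementary inequality for the square root replaces the law of large numbers.

3. **Genericity.** One extremal choice of index replaces the two-case induction over Oseledets blocks.

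The idea of moving exponents between dominated bundles is due to Shub–Wilkinson [SW] and Baraviera–Bonatti [BB]. Localized oscillating shears are standard in convex integration (see [MS]), and sine shears with random phases are Pierrehumbert's model of mixing [P]. Taking square roots of a product of mean-one factors is Kakutani's device [K].

## 2. Dominated splittings and the key estimate

An invariant splitting $E\oplus F$ of constant dimensions over an invariant set is *dominated* if, for some $C>0$ and $\kappa<1$,
$$\|Df^n|F(x)\|\,\|(Df^n|E(x))^{-1}\|\le C\kappa^n\qquad\text{for all $x$ in the set and } n\ge0 .$$
A splitting into more bundles is dominated if this holds at each cut. We use the following standard facts [BDV, Appendix B.1].

- A dominated splitting is continuous, has angles bounded below, and extends to the closure of the set.
- If a compact $f$-invariant set has a dominated splitting, then so does every $g$-invariant set in a small neighborhood of it, for $g$ $C^1$-close to $f$. The dimensions are the same, the constants are uniform, and the bundles are continuous in $(g,x)$.

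Write $\operatorname{Jac}$ for the volume expansion of a linear map, and $\asymp$ for equality up to a factor bounded above and below independently of $n$ and $x$.

Let $E\oplus F$ be dominated, with $\dim E=\ell$. Then $\Lambda^\ell T_xM=\Lambda^\ell E\oplus H$, where $H=\bigoplus_{i\ge1}\Lambda^{\ell-i}E\wedge\Lambda^iF$. In each summand of $H$, at least one direction of $E$ is replaced by a direction of $F$. Hence
$$\|\Lambda^\ell Df^n|H\|\le C\kappa^n\operatorname{Jac}(Df^n|E),\qquad\text{and so}\qquad \|\Lambda^\ell Df^n\|\asymp\operatorname{Jac}(Df^n|E).\tag{1}$$

Fix a compact set $Q\subset M$ and integers $0<p<q<d$. For $g\in\mathcal D$ put $K_g=\bigcap_{j\in\mathbb Z}g^j(Q)$. The set $\{(g,x):x\in K_g\}$ is closed, even for the $C^0$ topology on $g$. Therefore
$$K_g\text{ lies in any given neighborhood of }K_f\text{ once $g$ is $C^0$-close enough to }f.\tag{2}$$

Let $\mathcal O=\mathcal O(Q,p,q)$ be the set of $g\in\mathcal D$ such that $K_g$, which may be empty, has a dominated splitting $E_1\oplus E_2\oplus E_3$ of dimensions $p$, $q-p$, $d-q$. By the facts above, $\mathcal O$ is open. For $g\in\mathcal O$ define
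$$J_n(g,x)=\begin{cases}\operatorname{Jac}(Dg^n|E_2(g,x))&\text{if }x\in K_g,\\ 0&\text{otherwise.}\end{cases}$$
This function is upper semicontinuous on $\mathcal O\times M$. Apply (1) to $E_1\oplus E_2$ and to $E_1$. Since angles are bounded below, we get for $x\in K_g$
$$J_n(g,x)\asymp R(Dg^n(x)),\qquad\text{where }R(B)=\frac{\|\Lambda^qB\|}{\|\Lambda^pB\|}.\tag{3}$$
The constants are locally uniform in $g$.

**Proposition.** *Let $f\in\mathcal O$ and let $\mathcal U\subset\mathcal O$ be a neighborhood of $f$. There are $C,\delta>0$ such that, for all $n\ge1$ and $0<s\le\frac12$,*
$$\inf_{g\in\mathcal U}\int J_n(g,x)^s\,dm(x)\ \le\ (Ce^{-\delta n})^s\int J_n(f,x)^s\,dm(x).$$

We prove this in Sections 4 and 5.

## 3. The Proposition implies the Theorem

**Corollary.** *For generic $f$ and every $0<p<d$ the following holds. If $\lambda_{p+1}\le0$ almost everywhere, then the set $\{\lambda_p>0=\lambda_{p+1}\}$ has measure zero.*

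*Proof.* Let $\mathcal Q$ be a countable family of compact sets that contains arbitrarily small neighborhoods of every compact subset of $M$. For $Q\in\mathcal Q$ and $0<p<q<d$, define on $\mathcal O(Q,p,q)$
$$z(g)=\inf_{n\ge1,\ s>0}\int J_n(g,x)^s\,dm(x).$$
By Fatou's lemma each integral is upper semicontinuous in $g$. So $z$ is too, and its discontinuity points form a meager set. Take $f$ outside these countably many meager sets and satisfying Theorem BV. Suppose that $\lambda_{p+1}\le0$ almost everywhere.

Consider any $Q\in\mathcal Q$ and $q$ with $f\in\mathcal O(Q,p,q)$. By (3), almost everywhere on $K_f$,
$$\tfrac1n\log J_n(f,\cdot)\longrightarrow c:=\lambda_{p+1}+\dots+\lambda_q\le0 .$$
Fix a neighborhood $\mathcal U\subset\mathcal O$ of $f$ and a number $\alpha>0$. Apply the Proposition with $s=\alpha/n$ and let $n\to\infty$. Bounded convergence gives
$$\inf_{\mathcal U}z\le e^{-\delta\alpha}\int_{K_f}e^{\alpha c}\,dm\le e^{-\delta\alpha}.$$
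Since $\delta$ does not depend on $\alpha$, we get $\inf_{\mathcal U}z=0$. Since $\mathcal U$ is arbitrary and $z$ is continuous at $f$, we get $z(f)=0$.

Let $Z=\{x\in K_f:c(x)=0\}$. This set is invariant and $\log J_n(f,\cdot)$ is a Birkhoff sum on $K_f$, so $\int_Z\log J_n\,dm=n\int_Zc\,dm=0$. Thus, for all $n$ and $s$,
$$m(Z)=\int_Z(1+s\log J_n)\,dm\le\int J_n^s\,dm .$$
Hence $m(Z)\le z(f)=0$.

Finally, let $x$ be a typical point with $\lambda_p(x)>0=\lambda_{p+1}(x)$. The exponents have sum zero, so $\lambda_q(x)=0>\lambda_{q+1}(x)$ for some $q$ with $p<q<d$. By Theorem BV, the orbit closure of $x$ has a dominated splitting of dimensions $p$, $q-p$, $d-q$. If $Q\in\mathcal Q$ is a small neighborhood of this closure, then $f\in\mathcal O(Q,p,q)$ and $x\in K_f$. So $x$ lies in one of the countably many null sets $Z$. ∎

**Proof of the Theorem.** Inversion is a homeomorphism of $\mathcal D$. So a generic $f$ satisfies Theorems BV and AB, and the Corollary holds for both $f$ and $f^{-1}$. Suppose that (a) fails.

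Let $d^+(x)$ and $d^-(x)$ be the numbers of positive and negative exponents at $x$. Let $p$ and $p'$ be their essential suprema, so that $0<p,p'<d$. By the definition of $p$, we have $\lambda_{p+1}\le0$ almost everywhere. So the Corollary applies to $f$ and $p$, and in the same way to $f^{-1}$ and $p'$. It gives, up to null sets,
$$\{d^+=p\}\cup\{d^-=p'\}\subset\mathrm{Nuh}(f).\tag{4}$$

Both sets on the left have positive measure. By Theorem AB, $f|\mathrm{Nuh}(f)$ is ergodic. Hence $d^+=p$ and $d^-=p'$ almost everywhere on $\mathrm{Nuh}(f)$, and $p+p'=d$. A typical orbit in $\mathrm{Nuh}(f)$ is dense, so Theorem BV gives a dominated splitting $TM=E^+\oplus E^-$ over all of $M$, with $\dim E^+=p$.

This splitting forces $\lambda_p>\lambda_{p+1}$ almost everywhere on $M$. Thus almost every point has $\lambda_p>0$ or $\lambda_{p+1}<0$, and so belongs to the left side of (4). Therefore $\mathrm{Nuh}(f)$ has full measure and $f$ is ergodic. The exponents are constant almost everywhere, and (b) holds for any $0<\chi<\min(\lambda_p,-\lambda_{p+1})$. ∎

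## 4. Two lemmas on shears

From now on fix $f\in\mathcal O$ and put $K=K_f$. The bundles $E_i$ are those of $f$. Let $E=E_1\oplus E_2$, and let $P$ be the projection onto $E$ along $E_3$. For $x\in K$, endomorphisms $S_j$ of $T_{f^jx}M$ and real numbers $t_j$, set
$$B=Df(f^{n-1}x)(I+t_{n-1}S_{n-1})\cdots Df(x)(I+t_0S_0).\tag{5}$$
Let $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**Lemma 1** (random shears lose $q$-volume). *Given $b>0$, for every small enough $\varepsilon>0$ there is $C$ such that the following holds for all $x\in K$ and $n\geq1$. Let the $S_j$ be fixed maps of rank one with $\|S_j\|\le b$ and $\operatorname{tr}(PS_j)\ge1$. Let $t_j=\varepsilon\cos\Theta_j$, where the $\Theta_j$ are independent and uniform on $\mathbb T$. Then*
$$\mathbb E\,\|\Lambda^qB\|^{1/2}\le Ce^{-\varepsilon^2n/96}\,\|\Lambda^qDf^n(x)\|^{1/2}.$$

*Proof.* Consider the bundle map $L=\Lambda^qDf/\operatorname{Jac}(Df|E)$ on $\Lambda^qT_KM=\Lambda^qE\oplus H$. It is an isometry on the line bundle $\Lambda^qE$. By (1), the norm
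$$|e+h|=\|e\|+\sum_{i\ge0}\|L^ih\|\qquad(e\in\Lambda^qE,\ h\in H)$$
is uniformly equivalent to the Riemannian norm. So there is $0<\mu<1$ with $|Lh|=|h|-\|h\|\le\mu|h|$ for all $h\in H$.

For an endomorphism $S$, define
$$\hat S(v_1\wedge\dots\wedge v_q)=\sum_i v_1\wedge\dots\wedge Sv_i\wedge\dots\wedge v_q .$$
For $e\in\Lambda^qE$ we have $\hat Se\in\operatorname{tr}(PS)\,e+H$. If $S$ has rank one, then $Sv\wedge Sv'=0$ for all $v,v'$, and therefore
$$\Lambda^q(I+tS)=I+t\hat S.$$
Let $\beta\ge1$ bound the operator norm of $\hat S$ for $|\cdot|$ whenever $\|S\|\le b$. Put $\gamma=1/(2\beta)$, and take $\varepsilon$ so small that
$$\mu(\gamma+2\beta\varepsilon)\le\gamma(1-2\beta\varepsilon).$$
In particular $2\beta\varepsilon<1$.

Fix a unit vector $e_0\in\Lambda^qE(x)$ and put $e_j=L^je_0$. Start from any $w_0=e_0+h_0$ with $h_0\in H(x)$ and $|h_0|\le\gamma$. Define $w_{j+1}=L(I+t_j\hat S_j)w_j$, and write $w_j=a_je_j+h_j$ with $h_j\in H$.

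We claim that $a_j>0$ and $|h_j|\le\gamma a_j$ for all $j$. If this holds for $j$, then $|w_j|\le2a_j$, so
$$\hat S_jw_j=a_j(\sigma_je_j+h_j')\qquad\text{with }h'_j\in H,\quad|\sigma_j|+|h_j'|\le2\beta,\quad\sigma_j\ge1-\beta\gamma=\tfrac12 .$$
The claim for $j+1$ follows, because
$$a_{j+1}=a_j(1+t_j\sigma_j)\ge a_j(1-2\beta\varepsilon),\qquad|h_{j+1}|\le\mu a_j(\gamma+2\beta\varepsilon)\le\gamma a_{j+1}.$$

Both $a_j$ and $\sigma_j$ depend only on $t_0,\dots,t_{j-1}$, while $\mathbb Et_j=0$ and $\mathbb Et_j^2=\varepsilon^2/2$. For $|u|\le1$ we have
$$\sqrt{1+u}=1+\frac u2-\frac{u^2}{2(1+\sqrt{1+u})^2}\le1+\frac u2-\frac{u^2}{12}.$$
Take $u=t_j\sigma_j$ and integrate first in $t_j$. This gives $\mathbb E\sqrt{a_{j+1}}\le(1-\varepsilon^2/96)\,\mathbb E\sqrt{a_j}$, and hence
$$\mathbb E|w_n|^{1/2}\le\sqrt2\,e^{-\varepsilon^2n/96}.$$

Now $\Lambda^qB\,w_0=\operatorname{Jac}(Df^n|E(x))\,w_n$. Let $w_0$ run over $e_0$ and the vectors $e_0+\gamma h/|h|$, with $h$ in an orthonormal basis of $H(x)$. These vectors form a basis in which unit vectors have uniformly bounded coordinates. So $\|\Lambda^qB\|^{1/2}\le C\sum_{w_0}|\Lambda^qB\,w_0|^{1/2}$, and the lemma follows by taking expectations. ∎

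A *volume chart* is an open set $U\subset M$ with smooth coordinates $y_1,\dots,y_d$ in which $m$ is a constant multiple of Lebesgue measure. Such charts exist around every point, and they remain volume charts after a linear change of coordinates. The *shear field* of the chart is $S=\partial_1\otimes dy_2$. It has rank one and $S^2=0$.

**Lemma 2** (oscillating shears). *Let $U$ be a volume chart with shear field $S$, let $\rho\in C_c^\infty(U)$, and let $\varepsilon>0$. For $k\ge1$ and $\theta\in\mathbb T$ there are $\varphi_{k,\theta}\in\mathcal D$, continuous in $\theta$ and equal to the identity outside $\operatorname{supp}\rho$, such that*
$$\varphi_{k,\theta}(y)=y+O(1/k),\qquad D\varphi_{k,\theta}(y)=I+\varepsilon\rho(y)\cos(ky_2+\theta)\,S+O(1/k),$$
*uniformly in $y$ and $\theta$.*

*Proof.* Put $\psi=-\varepsilon k^{-2}\rho\cos(ky_2+\theta)$. Let $\varphi_{k,\theta}$ be the time-one map of the divergence-free field $X=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$. Differentiating gives
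$$X_1=O(1/k),\qquad X_2=O(1/k^2),\qquad DX=aS+O(1/k),$$
where $a=\varepsilon\rho\cos(ky_2+\theta)$. Along a trajectory of duration one, both $y$ and $ky_2$ change by $O(1/k)$, and hence so does $a$. The variational equation then gives $D\varphi_{k,\theta}(y)=\exp(a(y)S)+O(1/k)$. Finally, $\exp(aS)=I+aS$. ∎

## 5. Proof of the Proposition

Shrink $\mathcal U$ so that (3) holds uniformly on $\mathcal U$, and so that $J_n(g,x)\le A^n$ for some $A\ge1$ and all $g\in\mathcal U$. The constants $C$ below may change from line to line, but depend only on $f$ and $\mathcal U$.

**Step 1: the direction and size of the shears.** At a point of $K$, choose unit vectors $u_2\in E_2$ and $u_3\in E_3$. For $v=v_1+v_2+v_3$ with $v_i\in E_i$, put
$$Sv=2\big(\langle v_2,u_2\rangle+\langle v_3,u_3\rangle\big)\,(u_2-u_3).$$
Then $S$ has rank one, and
$$S^2=0,\qquad S|E_1=0,\qquad\operatorname{tr}(PS)=2,\qquad\|S\|<b,$$
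where $b$ depends only on the lower bound for the angles. All rank-one matrices of square zero are conjugate. So $S$ is the value at this point of the shear field of some volume chart. By continuity, for any $\tau>0$, each point of $K$ lies in arbitrarily small volume charts $U$ whose shear field satisfies
$$\|S\|<b\ \text{ on }U,\qquad\operatorname{tr}(PS)>1\ \text{ and }\ \|S|E_1\|<\tau\ \text{ on }U\cap K.\tag{6}$$

Fix $\varepsilon$ as in Lemma 1. Take it so small that $f\circ\varphi\in\mathcal U$ whenever $\varphi\in\mathcal D$ satisfies $\operatorname{dist}(\varphi(x),x)+\|D\varphi(x)-I\|\le2b\varepsilon$ for all $x$. Here nearby tangent spaces are identified by parallel transport. Put $\delta=\varepsilon^2/48$.

Now fix $n\ge1$, $0<s\le\frac12$ and $\eta>0$. If every $S_j$ in (5) vanishes on $E_1$, then $B=Df^n$ on $E_1(x)$. By compactness there is therefore $\tau>0$, depending on $n$, such that
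$$\|\Lambda^pB\|\ge\operatorname{Jac}(B|E_1(x))\ge\tfrac12\operatorname{Jac}(Df^n|E_1(x))$$
whenever $x\in K$, $|t_j|\le\varepsilon$, $\|S_j\|\le b$ and $\|S_j|E_1\|\le\tau$. Combining this with Lemma 1, (1) and (3), we get
$$\mathbb E\,R(B)^{1/2}\le\big(Ce^{-\delta n}J_n(f,x)\big)^{1/2}\tag{7}$$
whenever the $S_j$ are values of shear fields satisfying (6) and the $t_j$ are as in Lemma 1.

**Step 2: the cells.** Almost no point of $K$ is periodic. Indeed, $Df^\ell=I$ at each Lebesgue density point of $\operatorname{Fix}(f^\ell)$, and domination forbids this on $K$. So we can choose $r>0$ such that
$$m\{x\in K:\operatorname{dist}(f^ix,f^jx)\le r\text{ for some }0\le i<j<n\}<\eta .$$

Cover $K$ by volume charts $U_1,\dots,U_N$ of diameter less than $r$ that satisfy (6). By inner regularity there are pairwise disjoint compact sets $\Gamma_i\subset K\cap U_i$, the *cells*, with $m(K\setminus\bigcup_i\Gamma_i)<\eta/n$. Choose functions $\rho_i\in C_c^\infty(U_i)$ with values in $[0,1]$ and pairwise disjoint supports, such that $\rho_i=1$ on a neighborhood of $\Gamma_i$.

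Let $G$ be the set of $x\in K$ such that $x,fx,\dots,f^{n-1}x$ lie in $n$ different cells. Since $f$ preserves $m$, we have $m(K\setminus G)<2\eta$.

**Step 3: the random diffeomorphism.** Let $\theta_1,\dots,\theta_N$ be independent and uniform on $\mathbb T$. Let $\varphi$ be the composition of the $N$ disjointly supported maps that Lemma 2 gives for $(U_i,\rho_i,\theta_i)$, all with the same frequency $k$. Put $g=f\circ\varphi$.

We let $k\to\infty$ with all other choices fixed. All estimates are uniform in the phases. We have $\|D\varphi-I\|\le b\varepsilon+o(1)$, and $g\to f$ in the $C^0$ topology. So, using (2), for large $k$ and all phases,
$$g\in\mathcal U,\qquad m(K_g\setminus K)<\eta.\tag{8}$$

Fix $x\in G$, with $f^jx\in\Gamma_{i(j)}$ for $0\le j<n$. For large $k$, uniformly in $x$, each $g^jx$ lies in $\{\rho_{i(j)}=1\}$. Hence $g^jx$ depends only on $\theta_{i(0)},\dots,\theta_{i(j-1)}$. The phase that the orbit sees at time $j$ is
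$$\Theta_j=\theta_{i(j)}+k\,y_2(g^jx)\pmod{2\pi},$$
where $y_2$ is the second coordinate of $U_{i(j)}$. The indices $i(j)$ are distinct. So $\Theta_j$ is uniform conditionally on $\theta_{i(0)},\dots,\theta_{i(j-1)}$, and these variables determine $\Theta_0,\dots,\Theta_{j-1}$. Therefore *$\Theta_0,\dots,\Theta_{n-1}$ are independent and uniform*.

Let $S_j$ be the value at $f^jx$ of the shear field of $U_{i(j)}$; it is not random. Put $t_j=\varepsilon\cos\Theta_j$ and define $B$ by (5). By Lemma 2, the chain rule and the uniform continuity of $Df$,
$$Dg^n(x)=B+o(1)$$
uniformly in $x\in G$. Since $n$ is fixed, $B$ and $B^{-1}$ are bounded. So $R(Dg^n(x))\le2R(B)$ for large $k$. By (3), $J_n(g,x)\le CR(B)$ when $x\in K_g$, and this inequality is trivial when $x\notin K_g$. Since $2s\le1$, Jensen's inequality and (7) give
$$\mathbb E\,J_n(g,x)^s\le\big(\mathbb E\,J_n(g,x)^{1/2}\big)^{2s}\le(Ce^{-\delta n})^sJ_n(f,x)^s\qquad(x\in G).\tag{9}$$

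**Step 4: averaging.** Outside $G$, the function $J_n(g,\cdot)^s$ is at most $A^n$ and vanishes off $K_g\setminus G$. By (8) and Step 2, this set has measure less than $3\eta$. Fubini's theorem and (9) now give
$$\inf_{g'\in\mathcal U}\int J_n(g',x)^s\,dm\ \le\ \mathbb E\int J_n(g,x)^s\,dm\ \le\ (Ce^{-\delta n})^s\int J_n(f,x)^s\,dm+3\eta A^n .$$
The constants $C$ and $\delta$ do not depend on $n$, $s$ or $\eta$. Letting $\eta\to0$ proves the Proposition, and with it the Theorem. ∎
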